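\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{Two-dimensional volume-frozen percolation:\\ the freezing probability at and between the exceptional scales}
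\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In volume-frozen percolation, a cluster stops growing once it has at least $N$ vertices. Let $F_N(m)$ be the probability that the center of a box of radius $m$ ends up frozen. Van den Berg and Nolin found scales $m_1 \ll m_2 \ll \ldots$ at which $F_N$ stays positive, and between which it tends to $0$. We determine the shape of $F_N$. On the square and triangular lattices, we give two-sided bounds for all box sizes: after $m_k$ the function decays like $(m_k/m)^2$, it rises abruptly just before $m_{k+1}$, and its peaks decrease geometrically in $k$. On the triangular lattice, we obtain the exact asymptotics of each peak and of the decay that follows it. The $k$th peak has logarithmic area $\frac12(\frac{5}{96})^{k-1}$, and the normalized peaks converge to a limiting shape.
\end{abstract}

\section{Introduction}

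\subsection{Frozen percolation}

Aldous \cite{Al} introduced frozen percolation on the binary tree, as a model of gelation in which infinite clusters cannot grow. In the plane, one stops a cluster when its size reaches a large threshold $N$. If size means diameter, there is a single relevant length scale \cite{BLN, Ki}. We measure size by volume. A frozen cluster then leaves holes in which further clusters can freeze, and many scales are involved.

We consider two versions of the process. In the \emph{bond model}, $G$ is an induced subgraph of $\ZZ^2$, and its edges carry independent uniform variables $\tau_e \in [0,1]$. Edges are closed at time $0$. The edge $e$ opens at time $\tau_e$, unless one of its endpoints is \emph{frozen}, that is, belongs to an open cluster with at least $N$ vertices. In the \emph{site model}, $G$ is an induced subgraph of the triangular lattice $\TT$, and a site $x$ opens at time $\tau_x$ unless it has a frozen neighbor. We write $B(m)$ for the set of vertices in $[-m,m]^2$, and
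\[
F_N(m) = \PP\big(\text{$0$ is frozen at time $1$ for the process on $B(m)$}\big).
\]
The value $m=\infty$ corresponds to the whole lattice.

Van den Berg and Nolin \cite{BN} discovered that $F_N$ is far from monotone. For the bond model, they showed that $F_N(m)$ is bounded away from $0$ when $m$ is comparable to one of the exceptional scales $m_k(N)$ defined below ($k \geq 2$ fixed), and that $F_N(m) \to 0$ when $m_k \ll m \ll m_{k+1}$. They also computed the limit of $F_N$ at the first scale $m_1 \asymp \sqrt N$, and conjectured that $F_N(\infty) \to 0$.

For the site model, van den Berg, Kiss and Nolin \cite{BKN} proved that $F_N(\infty) \to 0$, and that the height of the $k$th peak tends to $0$ as $N \to \infty$ and then $k \to \infty$. They compare the successive holes with a Markov chain, using the near-critical scaling limit of \cite{GPS18}. Lam and Nolin \cite{LN} later determined the number of frozen clusters around the origin, which is of order $\log\log N$. These works do not give the order of $F_N$ between the exceptional scales, or the heights and shapes of the peaks. Those questions are the subject of this paper.

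\subsection{Statement of results}

Let $\PP_p$ denote independent percolation with parameter $p$. For both models, the critical value is $\frac12$. Put $\pi(r) = \PP_{1/2}(0 \leadsto \partial B(r))$ for $r \geq 1$, $\pi(r) = \pi(1)$ for $r<1$, and
\[
f(r) = \big(N/\pi(r)\big)^{1/2}.
\]

\begin{definition}
The exceptional scales are $m_0=1$ and $m_{k+1} = f(m_k)$. For $s \geq 1$, let $m^{(s)}_1 = m_1$ and $m^{(s)}_{k+1} = f(m^{(s)}_k/s)$. If $k \geq 1$ and $m_k < m \leq m_{k+1}$, then $s_N(m)$ is the largest integer $s \geq 1$ such that $m^{(s)}_{k+1} \geq m$.
\end{definition}

The $m_k$ are the scales of \cite{BN}, without rounding. The number $s_N(m)$ measures how far $m$ lies below $m_{k+1}$. It is bounded when $m_{k+1}/m$ is bounded, and it is at least a constant times $(m_{k+1}/m)^3$ (see Section \ref{sec:scales}).

\begin{theorem} \label{thm1}
For either model, there are constants $c,C>0$ and integers $K = K(N) \asymp \log\log N$ such that the following holds for all large $N$.
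\begin{enumerate}[(a)]
\item If $1 \leq k < K$ and $m_k < m \leq m_{k+1}$, then
\[
c\, e^{-Ck} \bigg[ \Big(\frac{m_k}{m}\Big)^2 + e^{-C s_N(m)} \bigg] \leq F_N(m) \leq C e^{-ck} \bigg[ \Big(\frac{m_k}{m}\Big)^2 + e^{-c s_N(m)} \bigg].
\]
\item If $m_K \leq m \leq \infty$, then $c\, e^{-CK} \leq F_N(m) \leq C e^{-cK}$.
\end{enumerate}
\end{theorem}

The constants do not depend on $k$, which may grow with $N$. Theorem \ref{thm1} contains the two theorems of \cite{BN}, and it gives the exact order of $F_N$ between the scales.

\begin{corollary}
For either model and each fixed $k \geq 1$, we have $F_N(m) \asymp (m_k/m)^2$ uniformly over $m_k < m \leq m_{k+1}/\log N$.
\end{corollary}

Part (b) shows in addition that $F_N(\infty) \leq (\log N)^{-c}$ on $\ZZ^2$, so the conjecture of \cite{BN} holds on the lattice for which it was made. No scaling limit enters the proof of Theorem \ref{thm1}. In particular, we do not use the conformal invariance on $\ZZ^2$ announced in \cite{OAI}.

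For the site model we can replace the bounds by asymptotics. Let $v = 8/\sqrt3$, so that $|B(r)| \sim v r^2$ on $\TT$, and let $\lambda_0 = (\pi(1)/v)^{1/2}$.

\begin{theorem} \label{thm2}
Consider the site model. There is a random variable $Z \in (0,\infty)$ such that the functions on $(0,\infty)$ defined by
\[
\phi_1(\lambda) = (\lambda_0/\lambda)^2\, \mathbf{1}_{\lambda > \lambda_0}, \qquad \phi_{k+1}(\lambda) = \EE\big[ \phi_k( \lambda^{96/5} Z ) \big]
\]
have the following properties.
\begin{enumerate}[(a)]
\item Fix $k \geq 1$ and $\lambda>0$, with $\lambda > \lambda_0$ if $k=1$. As $N \to \infty$,
\[
F_N(m) \sim \phi_k(m/m_k) \quad \text{uniformly over } \lambda m_k \leq m \leq m_{k+1}/\log N.
\]
Moreover, $\lambda^2 \phi_k(\lambda)$ has a limit $\kappa_k \in (0,\infty)$ as $\lambda \to \infty$.
\item The function $\phi_k$ is continuous and positive for $k \geq 2$, and for all $k \geq 1$,
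\[
\int_0^\infty \phi_k(\lambda) \frac{d\lambda}{\lambda} = \frac12 \Big( \frac{5}{96} \Big)^{k-1}.
\]
\item As $k \to \infty$, $(96/5)^{k-1} \phi_k$ converges uniformly to a smooth positive function $\phi_\infty$. In particular, $\lim_{N \to \infty} F_N(m_k) \sim \phi_\infty(1) (5/96)^{k-1}$.
\end{enumerate}
\end{theorem}

Up to a constant factor, $Z^2$ is the area of the hole of the origin in the near-critical infinite cluster, in the scaling limit.

\begin{remark}
We identify the rate $5/96$ only on $\TT$, and only when $N \to \infty$ before $k \to \infty$. The lower and upper exponential rates in Theorem \ref{thm1} are not shown to coincide.
\end{remark}

The upper bounds rest on one observation. Suppose that two open circuits around the origin, one well below the scale $m_j$ and one well above it, are connected at time $\frac12$. They can only freeze together, so the sequence of holes jumps over $m_j$, and it is then likely to miss all smaller exceptional scales. Each scale offers a new chance for this to happen, whatever the process does further out. Our lower bounds refine the construction with circuits in \cite{BN}. Theorem \ref{thm2} builds on the description of the successive holes in \cite{BKN}.

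\section{Percolation preliminaries}

\subsection{Notations}

Sections 2 and 3 apply to both models, and are written for the bond model. For the site model, read ``site'' for ``edge'', and ``circuit of closed sites'' for ``dual-open circuit''.

An edge is \emph{$p$-open} if $\tau_e \leq p$. The words ``open at time $t$'' refer to the frozen process; such edges are $t$-open. Distances are measured in the supremum norm, $\partial B(r)$ is the inner vertex boundary of $B(r)$, and $A(r,R) = B(R) \setminus B(r)$. A circuit in an annulus is understood to surround its center. An event is \emph{determined by} a set of vertices if it depends only on the $\tau_e$ inside that set. We write $\cC_\infty(p)$ for the infinite $p$-open cluster and $\theta(p)$ for its density. For $p>\frac12$, $L(p)$ is the smallest $n \geq 1$ such that a $2n \times n$ rectangle is crossed lengthwise with $\PP_p$-probability at least $\frac34$, and $L(\frac12)=\infty$. The constants $c,C>0$ may change from line to line, and $N$ is always large.

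We use two deterministic properties of the process on a graph $G$.
\begin{enumerate}[(D1)]
\item Let $\gamma$ be a circuit which lies in $G$ together with its interior. Suppose that $\gamma$ is open and not frozen at time $t$, and that every $t$-open connected set in its interior has fewer than $N$ vertices. Then no vertex on or inside $\gamma$ is frozen at time $t$, so all $t$-open edges inside $\gamma$ are open at time $t$.

\item The \emph{hole} left by a frozen cluster is the component $D$ of the origin after this cluster has been removed (with its neighbors, in the site model). The edges which separate $D$ from the cluster are never open. Hence the restriction of the process to $D$ is the process on $D$. If the cluster contains a circuit around $0$ in $B(R)$ and avoids $B(2r)$, where $r \geq 1$, then $B(r) \subseteq D \subseteq B(R)$.
\end{enumerate}

\subsection{Classical results}

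The following facts can be found in \cite{Gr, Ke87, No}. Here $p \geq \frac12$ and $L=L(p)$.
\begin{enumerate}[(i)]
\item There is $\alpha \in (0,\frac12]$ such that for $1 \leq r \leq R$,
\begin{equation} \label{apriori}
c (R/r)^\alpha \leq \pi(r)/\pi(R) \leq C (R/r)^{1/2}.
\end{equation}

\item The function $\theta$ is continuous and strictly increasing on $[\frac12,1]$. For $1 \leq r \leq R \leq \infty$,
\begin{equation} \label{arm}
\theta(p) \asymp \pi(L), \qquad \PP_p(B(r) \leadsto \partial B(R)) \asymp \frac{\pi(R \wedge L)}{\pi(r \wedge L)}.
\end{equation}

\item A rectangle of fixed shape and size $r$ has a lengthwise open crossing with probability at least $\max(c, 1 - Ce^{-cr/L})$. If $p \leq \frac34$ and $r = O(L)$, it has a lengthwise dual-open crossing with probability at least $c$.
\end{enumerate}

We record some consequences, for radii larger than a constant. They follow by gluing crossings, with the FKG inequality or a union bound. First, for $p \leq \frac34$,
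\begin{equation} \label{dual}
\PP_p(\text{there is a dual-open circuit in } A(2r,3r)) \geq c\, e^{-Cr/L}.
\end{equation}
Next, for $r \leq R$, let $\cB_p(r,R)$ be the event that some $p$-open connected subset of $A(r/2,R)$ contains a circuit in $A(r/2,r)$ and a circuit in $A(R/2,R)$. We call such a set a \emph{barrier}. Then
\begin{gather}
\PP(\cB_p(r,R)) \geq c \max\big\{ (r/R)^{1/2},\ \min(1, \theta(p)/\pi(r)) \big\}, \label{barrier1}\\
\PP(\cB_p(r,R) \text{ holds for all } R \geq r) \geq 1 - Ce^{-cr/L}. \label{barrier2}
\end{gather}
On the event in \eqref{barrier2}, $\cC_\infty(p)$ contains a circuit in $A(r/2,r)$.

Finally, for a set $Q$ let $Q^w = \{x : x + B(w) \subseteq Q\}$. A \emph{$(p,w)$-net} of $Q$ is a $p$-open connected subset of $Q$ which contains a circuit in $x + A(w/4,w/2)$ for each $x \in Q^w$. Suppose that $Q$ is the dilation by $r$ of a fixed finite union of grid squares with connected interior, and that $w/r$ is small. Then
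\begin{equation} \label{net}
\PP(Q \text{ has a $(p,w)$-net}) \geq 1 - C (r/w)^2 e^{-cw/L}.
\end{equation}

We also need volume estimates of the type found in \cite{BCKS, BKN}. We include the short proof, which follows Nguyen \cite{Ng}. Let $V_w(Q)$ be the number of $x \in Q$ such that $x \leadsto x + \partial B(w)$.

\begin{lemma} \label{lem:volume}
There is a constant $C_1$ such that for all $p>\frac12$ and $w \geq L(p)$,
\begin{equation} \label{largest}
\PP_p\big(\text{some cluster has at least } C_1 w^2 \theta(p) \text{ vertices in } B(w)\big) \leq e^{-(w/L(p))^2},
\end{equation}
and for every finite set $Q$,
\begin{equation} \label{variance}
\mathrm{Var}_p\, V_w(Q) \leq C_1 |Q| w^2 \theta(p)^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $\theta=\theta(p)$. Let $g(d) = \PP_p(0 \leadsto \partial B(d/4))$, with $g(d)=1$ for $d$ below a fixed constant. By \eqref{apriori} and \eqref{arm}, $g(d) \leq C \theta \max(1, L/(d+1))^{1/2}$. Hence $\sum_{x \in B(3w)} g(\|x\|)^2 \leq C w^2 \theta^2$. This gives \eqref{variance}, since vertices at distance more than $3w$ contribute independently to $V_w(Q)$.

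Let $P(x_1,\ldots,x_n)$ be the probability that $x_1,\ldots,x_n$ lie in one cluster. Then $P(x_1,x_2) \leq g(\|x_1-x_2\|)^2$. If $x$ is at distance $d$ from $\{x_1,\ldots,x_n\}$, then
\[
P(x_1,\ldots,x_n,x) \leq C g(d) P(x_1,\ldots,x_n).
\]
Indeed, the event on the left implies two independent events: $x$ is connected to the boundary of $x+B(d/4)$, and $x_1,\ldots,x_n$ are connected once that box is declared open. The second event, together with an open circuit in $x + A(d/4,d/2)$, connects $x_1,\ldots,x_n$ in the original configuration. The inequality thus follows from FKG.

The sum of $g(d)$ over $x \in B(w)$ is at most $C\theta(w^2 + nL^2)$. For $n = \lceil (w/L)^2 \rceil + 1$, the sum over all clusters $\cC$ therefore satisfies $\EE_p \sum_{\cC} |\cC \cap B(w)|^n \leq (C w^2 \theta)^n$. Markov's inequality gives \eqref{largest}.
\end{proof}

\subsection{Exceptional scales} \label{sec:scales}

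By \eqref{apriori}, for all $x,y>0$,
\begin{equation} \label{contraction}
|\log f(x) - \log f(y)| \leq C + \tfrac14 |\log x - \log y|.
\end{equation}
Also, the ratios $\Delta_k = m_{k+1}/m_k \geq 1$ satisfy $\Delta_0 \asymp \sqrt N$ and
\begin{equation} \label{ratios}
c \Delta_{k-1}^{\alpha/2} \leq \Delta_k \leq C \Delta_{k-1}^{1/4}.
\end{equation}
We fix a large constant $\Delta_*$ and set
\[
K = \min\{ k : \Delta_k < \Delta_* \}.
\]
The other constants do not depend on $\Delta_*$, unless we say so. By \eqref{ratios}, $K \asymp \log\log N$, the ratio $\Delta_{K-2}$ is bounded in terms of $\Delta_*$, and
\begin{equation} \label{cube}
\Delta_{k-1} \geq \Delta_k^3 \qquad (1 \leq k < K).
\end{equation}
For fixed $k$, $\Delta_k$ is at least a positive power of $N$.

For $r \geq m_1$, let $\psi(r) = L(p)$, where $\theta(p) = N/r^2$. For smaller $r$, put $\psi(r) = \psi(m_1)$. This is the typical radius of the first hole in $B(r)$. Since $\pi(\psi(r)) \asymp N/r^2$, \eqref{apriori} shows that $\psi(r) \asymp \psi(R)$ when $r \asymp R$, and that
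\begin{equation} \label{psi}
\psi(f(x)) \asymp x \quad (x \geq 1), \qquad \psi(R)/\psi(r) \geq c (R/r)^4 \quad (m_1 \leq r \leq R).
\end{equation}
In particular,
\begin{equation} \label{separation}
r/\psi(r) \geq c \Delta_i \qquad \text{for } m_1 \leq r \leq 8 m_{i+1}.
\end{equation}

Suppose that $x_{i+1} = f(x_i/s_i)$ and $y_{i+1} = f(y_i/t_i)$, with $x_1 \asymp y_1$. Iterating \eqref{contraction} gives
\begin{equation} \label{stability}
\Big| \log \frac{x_{i+1}}{y_{i+1}} \Big| \leq C + \sum_{j=1}^i 4^{j-i-1} \Big| \log \frac{s_j}{t_j} \Big|.
\end{equation}
Thus $m_{k+1}^{(s+1)} \asymp m_{k+1}^{(s)} \geq c s^{-1/3} m_{k+1}$. For $m_k < m \leq m_{k+1}$, it follows that
\begin{equation} \label{sN}
m \asymp m_{k+1}^{(s_N(m))} \qquad \text{and} \qquad s_N(m) \geq c (m_{k+1}/m)^3.
\end{equation}
Conversely, $m_{k+1}^{(s)} \leq f(m_k/s) \leq C (s \wedge m_k)^{-\alpha/2} m_{k+1}$, so $s_N(m)$ is bounded if $m_{k+1}/m$ is.

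\begin{lemma} \label{lem:scales}
Let $1 \leq k < K$ and $1 \leq s \leq \Delta_k^{1/2}$. Let $s_1,\ldots,s_k \geq 1$ satisfy $2^{i-k}s \leq s_i \leq 2^{k-i}s$. Let $\sqrt N/4 \leq x_1 \leq m_1$ and $x_{i+1} = f(x_i/s_i)$. Then $x_{k+1} \asymp m_{k+1}^{(s)}$, and for $1 \leq i \leq k$,
\[
\Delta_i^{1/2} m_i \leq x_{i+1} \leq m_{i+1}, \qquad \psi(x_{i+1}) \asymp x_i/s_i.
\]
\end{lemma}

\begin{proof}
The first claim is \eqref{stability} with $t_j=s$. We have $x_i \leq m_i$ because $f$ is nondecreasing. By \eqref{cube}, $s_j \leq 2^{i-j} \Delta_i^{1/2}$ for $j \leq i$. So \eqref{stability} with $t_j=1$ gives $x_{i+1} \geq c \Delta_i^{-1/6} m_{i+1} \geq \Delta_i^{1/2} m_i$. This bound also holds for $i=0$. Hence $x_i \geq \Delta_{i-1}^{1/2} \geq s_i$, and \eqref{psi} applies.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{Freezing of circuits and barriers}

For a large constant $M \geq 5$ and $r \geq m_1$, define times $p^-(r) < p^+(r)$ by
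\[
\theta(p^-(r)) = \frac{N}{Mr^2}, \qquad \theta(p^+(r)) = \min\Big(1, \frac{MN}{r^2}\Big).
\]
Then $L(p^\pm(r)) \asymp \psi(r)$. Let $\cS(r)$ be the event that every $p^-(r)$-open connected subset of $B(r)$ has fewer than $N$ vertices. On this event, nothing is frozen at time $p^-(r)$ on any $D \subseteq B(r)$.

\begin{lemma} \label{lem:good}
One can choose $M$ so that, for each $r \geq m_1$, there is an event $\cG(r) \subseteq \cS(r)$, determined by $B(r)$, with the following properties.
\begin{enumerate}[(a)]
\item If $r \leq 8m_{i+1}$, then $\PP(\cG(r)^c) \leq \ve_i := C \exp(-c \sqrt{\Delta_i})$.
\item On $\cG(r)$, for the process on any $G \supseteq B(r)$, every circuit in $A(r/2,r)$ which is open at time $p^-(r)$ is frozen at time $p^+(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p^\pm = p^\pm(r)$ and $w = \sqrt{r\psi(r)}$. We may assume that $r/\psi(r)$ is large in terms of $M$, since otherwise $\cG(r)=\emptyset$ will do. Let $\cG(r)$ be the intersection of $\cS(r)$ with the following events:
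\begin{enumerate}[(1)]
\item $B(r/2)$ has a $(p^-,w)$-net, and a $p^-$-open path joins $B(w/4)$ to $\partial B(r)$;
\item every $p^+$-open connected subset of $B(r)$ of diameter at most $w$ has fewer than $N$ vertices;
\item $V_w(B(r/2)^w) \geq N$ in the $p^+$-open configuration.
\end{enumerate}
If $M \geq C_1$, \eqref{largest} applies to $\cS(r)$. Event (1) is controlled by \eqref{barrier2} and \eqref{net}. For (2), apply \eqref{largest} to $O((r/w)^2)$ boxes of radius $2w$, noting that $w^2 \theta(p^+) \leq MN\psi(r)/r$.

If $p^+=1$, then (3) always holds, because $r^2 \geq N/\pi(1)$ and $\pi(1)<1$. Otherwise, by \eqref{variance} and Chebyshev's inequality, a box $Q$ whose side is a large constant times $w$ satisfies $V_w(Q) \geq |Q|\theta(p^+)/2$ with probability at least $\frac12$. There are $c(r/w)^2$ such boxes in $B(r/2)^w$ at mutual distances more than $3w$. By independence, $V_w(B(r/2)^w) \geq c_1 r^2 \theta(p^+) = c_1 MN$ with probability at least $1 - e^{-c(r/w)^2}$. Here $c_1$ does not depend on $M$, so we may take $M \geq 1/c_1$. Altogether, $\PP(\cG(r)^c) \leq C\exp(-c\sqrt{r/\psi(r)})$, and (a) follows from \eqref{separation}.

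For (b), suppose that $\gamma$ is open at time $p^-$ and not frozen at time $p^+$. By $\cS(r)$ and (D1), the net is open and connected to $\gamma$ at time $p^-$. Its small circuits are therefore not frozen at time $p^+$. By (2) and (D1), all $p^+$-open edges inside them are open at time $p^+$. So all vertices counted in (3) belong to the cluster of $\gamma$, which must then be frozen. This is a contradiction.
\end{proof}

For $1 \leq r' \leq r/4$, let $\cA(r',r)$ be the event that a $p^+(r)$-open path joins $B(2r')$ to $\partial B(r/2)$. If $m_1 \leq r \leq m_K$, then $L(p^+(r)) \leq Cr$, and \eqref{arm} gives
\begin{equation} \label{armbound}
\PP(\cA(r',r)) \leq C \frac{\theta(p^+(r))}{\pi(r')} \leq C \Big( \frac{f(r')}{r} \Big)^2.
\end{equation}

\begin{lemma} \label{lem:descent}
Let $R_1 \leq r_1 \leq R_2 \leq \ldots \leq R_j \leq r_j$ satisfy $|B(R_1)|<N$, $r_1 \geq m_1$ and $r_i \geq 4 r_{i-1}$, where $r_0=1$. Let $p_i = p^-(R_{i+1})$ for $i<j$, and let $p_j \leq p^-(r_j)$. Suppose that $\cG(r_i)$ $(1 \leq i \leq j)$ and $\cG(R_i)$ $(2 \leq i \leq j)$ occur, as well as
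\begin{equation} \label{step}
\cB_{p_i}(R_i,r_i) \setminus \cA(r_{i-1},r_i) \qquad (1 \leq i \leq j).
\end{equation}
Consider the process on some $G \supseteq B(r_j)$. If all $p_j$-open edges of $B(r_j)$ are open at time $p_j$, then the origin never freezes.
\end{lemma}

\begin{proof}
The barrier in $\cB_{p_j}(R_j,r_j)$ is open at time $p_j$. By Lemma \ref{lem:good}, it lies in a frozen cluster at time $p^+(r_j)$. This cluster avoids $B(2r_{j-1})$, because $\cA(r_{j-1},r_j)$ fails. By (D2), its hole $D$ satisfies $B(r_{j-1}) \subseteq D \subseteq B(R_j)$. If $j=1$, then $|D|<N$ and we are done. Otherwise, $\cS(R_j)$ implies that nothing in $D$ is frozen at time $p_{j-1}$, and we apply the lemma to $D$, by induction on $j$.
\end{proof}

\subsection{An upper bound for arbitrary domains}

\begin{proposition} \label{prop:uniform}
For $1 \leq k \leq K$, there is an event $W_k$, determined by $B(m_k)$, with $\PP(W_k) \leq Ce^{-ck}$, outside which the origin does not freeze on any $G \supseteq B(m_k)$.
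\end{proposition}

For $k=K$, this is the upper bound in Theorem \ref{thm1}(b).

\begin{proof}
Fix a large constant $\mu$; we take $\Delta_* \geq 4\mu^2$. For $1 \leq i \leq j < K$, put
\[
\mu_{j,i} = 2^{j-i}\mu, \qquad R_{j,i} = m_i/\mu_{j,i}, \qquad r_{j,i} = \mu_{j,i}\, m_i.
\]
With $n_i = \sqrt{m_i m_{i+1}}$, we have $R_{j,i} \geq 2n_{i-1}$ and $r_{j,i} \leq n_i/2$, by \eqref{cube}. For each $j$, these radii and the time $p_j=\frac12$ are admissible in Lemma \ref{lem:descent}. Let $T_{j,i}$ be the corresponding event \eqref{step}, and let $T_j = \bigcap_{i \leq j} T_{j,i}$. The event $T_{j,i}$ is determined by $B(n_i)$. If $i \geq 2$, it does not depend on $B(n_{i-2})$.

By \eqref{armbound} and \eqref{contraction}, the arm event excluded in $T_{j,i}$ has probability at most $C\mu_{j,i}^{-3/2}$. For $i<j$, \eqref{psi} gives $L(p^-(R_{j,i+1})) \leq C m_i \mu_{j,i}^{-4}$. So by \eqref{barrier2}, the barrier in $T_{j,i}$ is absent with probability at most $C\exp(-c\mu_{j,i}^3)$. For $i=j$, the barrier is present with probability at least $c/\mu$, by \eqref{barrier1}. Choosing $\mu$ large, we get
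\begin{equation} \label{trial}
\PP(T_j) \geq c\mu^{-1} - C\mu^{-3/2} =: \delta > 0, \qquad \PP(T_{j,i}^c) \leq 2^{i-j}.
\end{equation}

Let $q_j = \PP(T_1^c \cap \ldots \cap T_j^c)$, with $q_0=q_{-1}=1$. Let $u_{j,i}$ be the probability that $i$ is the largest index for which $T_{j,i}$ fails. This last event is independent of $(T_1,\ldots,T_{i-2})$, so $q_j \leq \sum_{i \leq j} u_{j,i}\, q_{i-2}$. By \eqref{trial}, for $c$ small enough,
\[
\sum_{i \leq j} u_{j,i}\, e^{c(j-i+2)} \leq 1 - \delta + \sum_{n \geq 0} 2^{-n} \big(e^{c(n+2)}-1\big) \leq 1.
\]
By induction, $q_j \leq e^{-cj}$.

We may assume $k \geq 2$. Put $h = \lfloor k/2 \rfloor$, and let $W_k$ be the union of the following events:
\begin{itemize}
\item all of $T_1,\ldots,T_h$ fail;
\item one of the events $\cG(\cdot)$ required in Lemma \ref{lem:descent} fails, for some $j \leq h$;
\item $\cS(m_{h+1})$ fails, or a $\frac12$-open path joins $B(n_h)$ to $\partial B(m_{h+1})$.
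\end{itemize}
Outside $W_k$, the $\frac12$-open clusters which meet $B(n_h)$ have fewer than $N$ vertices. Hence all $\frac12$-open edges of $B(n_h/2)$ are open at time $\frac12$, and Lemma \ref{lem:descent} applies for some $j \leq h$. Finally,
\[
\PP(W_k) \leq e^{-ch} + C\sum_{i \leq h} (h-i+1)\ve_i + C\Delta_h^{-\alpha/2} \leq Ce^{-ck},
\]
by \eqref{cube} and its consequence $\log \Delta_h \geq 3^{k-1-h}$.
\end{proof}

\subsection{The upper bound in a box} \label{sec:upper}

Let $1 \leq k<K$ and $m_k < m \leq m_{k+1}$. Put $s = \min(s_N(m), \Delta_k^{1/2})$. Since $\exp(-c\sqrt{\Delta_k}) \leq C(m_k/m)^2$, it is enough to prove the bound with $s$ in place of $s_N(m)$.

Let $R_1,\ldots,R_{k+1}$ be the sequence in Lemma \ref{lem:scales}, for $R_1 = \sqrt N/4$ and $s_i = 2^{k-i}s$. Then $m \leq CR_{k+1}$. Set $r_k=m$, $p_k = p^-(m)$, and $p_i = p^-(R_{i+1})$ for $i<k$. Thus $L(p_i) \leq CR_i/s_i$ for all $i \leq k$. Let $\mu$ range over the powers of $2$ in $[1,\Delta_{k-1}^{1/2}]$, and let $\bar\mu$ be the largest one. For each $\mu$, put
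\[
r_i = 2^{k-1-i} \mu\, m_i \qquad (1 \leq i < k).
\]
Then $r_i \leq \Delta_i^{1/2} m_i \leq R_{i+1}$, so these radii are admissible in Lemma \ref{lem:descent}.

Let $Y$ be the event that $\cB_{p_i}(R_i,R)$ fails for some $i \leq k$ and $R \geq R_i$, or that one of the events $\cG(\cdot)$ in Lemma \ref{lem:descent} fails for some $\mu$. By \eqref{barrier2} and Lemma \ref{lem:good},
\begin{equation} \label{Y}
\PP(Y) \leq C\sum_{i \leq k} \big( e^{-cs_i} + \ve_i \log \Delta_i \big) \leq Ce^{-cs}.
\end{equation}
Outside $Y$, nothing in $B(m)$ is frozen at time $p_k$. So by Lemma \ref{lem:descent}, the origin can freeze only if one of the events $\cA(r_{i-1},r_i)$ occurs, for every $\mu$. For $k=1$, the desired bound now follows from \eqref{armbound}.

For $k \geq 2$, put $\cA_\mu = \cA(\mu m_{k-1}, m)$ and $X_\mu = \bigcup_{i<k} \cA(r_{i-1},r_i)$. Let $X_{1/2}$ be the sure event. By \eqref{armbound} and \eqref{contraction},
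\begin{equation} \label{AX}
\PP(\cA_\mu) \leq C \mu^{1/2} (m_k/m)^2, \qquad \PP(X_\mu) \leq C\mu^{-3/2}.
\end{equation}
If the origin freezes, then $W = W_{k-1}$ occurs. We split according to the smallest $\mu$, if any, for which $\cA_\mu$ occurs. The event $X_{\mu/2} \cap W$ is determined by $B(\mu m_{k-1})$, so it is independent of $\cA_\mu$. Hence
\begin{equation} \label{sum}
F_N(m) \leq \PP(Y \cap W) + \sum_\mu \PP(\cA_\mu)\, \PP(X_{\mu/2} \cap W) + \PP(X_{\bar\mu} \cap W).
\end{equation}
We have $\PP(X_\mu \cap W) \leq \PP(X_\mu)^{2/3}\PP(W)^{1/3} \leq C\mu^{-1}e^{-ck}$, and in the same way $\PP(Y \cap W) \leq Ce^{-cs-ck}$. Moreover, $\bar\mu^{-1} \leq C\Delta_k^{-2} \leq C(m_k/m)^2$ by \eqref{ratios}. As $\sum_\mu \mu^{-1/2}$ is bounded, \eqref{sum} gives the upper bound in Theorem \ref{thm1}(a).

\subsection{The lower bounds}

Consider radii $m_1 \leq r_1 < \ldots < r_j$ whose successive ratios exceed a large constant. We force the successive holes to have these radii, up to a factor $8$, with the following events:
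\begin{itemize}
\item $E_0$: a $p^-(8r_1)$-open connected subset of $B(r_1)$ contains $0$ and a circuit in $A(r_1/2,r_1)$;
\item $E_i$, for $1 \leq i<j$: the event $\cB_{p^-(8r_{i+1})}(8r_i,r_{i+1})$ occurs, and there is a $p^+(r_{i+1})$-dual-open circuit in $A(2r_i,3r_i)$.
\end{itemize}
For now, let $E_j$ be the sure event. These events are independent. By FKG, \eqref{dual} and \eqref{barrier1},
\begin{equation} \label{Ei}
\PP(E_0) \geq c\Big(\frac{m_1}{r_1}\Big)^2, \qquad \PP(E_i) \geq c\, e^{-Cr_i/\psi(r_{i+1})} \min\Big(1, \frac{f(r_i)}{r_{i+1}}\Big)^2 \quad (1 \leq i<j).
\end{equation}
Let $\cG_1 = \cG(r_1) \cap \cS(8r_1)$. For $i \geq 2$, let $\cG_i$ be the event that $\cG(r_i) \cap \cS(8r_i)$ holds after the $\tau_e$ in $B(r_{i-1})$ are replaced by independent copies.

Suppose that $E_{i-1} \cap \cG_i$ occurs, and let $B(r_i) \subseteq D \subseteq B(8r_i)$. We claim that by time $p^+(r_i)$, the process on $D$ has a frozen cluster which contains $0$ if $i=1$, and leaves a hole between $B(r_{i-1})$ and $B(8r_{i-1})$ if $i \geq 2$. Indeed, for the modified variables, the connected set in $E_{i-1}$ is open at time $p^-(8r_i)$, and so it is frozen at time $p^+(r_i)$ by Lemma \ref{lem:good}. If $i \geq 2$, the process outside the dual circuit does not depend on the variables in $B(r_{i-1})$ up to that time. So the same is true for the original variables, and the claim follows from (D2).

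Thus, if all the $E_i$ and $\cG_i$ occur, the origin freezes on every $D$ with $B(r_j) \subseteq D \subseteq B(8r_j)$. Since $\cG_i$ is independent of $(E_l)_{l \neq i-1,i}$, the probability that they all occur is at least
\begin{equation} \label{lower}
\bigg( 1 - \sum_{i=1}^j \frac{\PP(\cG_i^c)}{\PP(E_{i-1})\PP(E_i)} \bigg) \prod_{i=0}^{j} \PP(E_i).
\end{equation}
We make three choices of radii.

\medskip
\emph{The polynomial term in (a).} Take $j=k$, $r_k=m$ and $r_i=m_i$ for $i<k$. By \eqref{Ei}, $\PP(E_i) \geq c$ for $i<k-1$, and $\PP(E_{k-1}) \geq c(m_k/m)^2 \geq c\Delta_k^{-2}$. The sum in \eqref{lower} is at most $C\Delta_k^2 \sum_{i \leq k} \ve_i$, which is less than $\frac12$ if $\Delta_*$ is large. Hence $F_N(m) \geq ce^{-Ck}(m_k/m)^2$.

\medskip
\emph{The exponential term in (a).} Let $s=s_N(m)$. If $s > \log \Delta_k$, then $e^{-2s} \leq (m_k/m)^2$ and there is nothing left to prove. Otherwise, use Lemma \ref{lem:scales} with $x_1=m_1$ and $s_i = \max(1,2^{i-k}s)$. Take $j=k+1$, $r_i=x_i$ for $i \leq k$, and $r_{k+1}=m$. By \eqref{sN}, $m \asymp x_{k+1}$. So \eqref{Ei} gives $\PP(E_0) \geq c$ and $\PP(E_i) \geq ce^{-Cs_i}$ for $1 \leq i \leq k$. Since $r_i \leq m_i$, we have $\PP(\cG_i^c) \leq 2\ve_{i-1}$. The sum in \eqref{lower} is thus at most $C\Delta_k^C \sum_{i \leq k}\ve_i \leq \frac12$. As $\sum_i s_i \leq k+2s$, we obtain $F_N(m) \geq ce^{-Ck-Cs}$.

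\medskip
\emph{Part (b).} Take $j=K-1$ and $r_i=m_i$. This time, let $E_j$ be the event that there is a $p^+(r_j)$-dual-open circuit in $A(2r_j,3r_j)$. By \eqref{dual}, $\PP(E_j) \geq c\exp(-C\Delta_{K-2})$, which is bounded below in terms of $\Delta_*$. Let $D$ be the interior of this circuit. For any $G \supseteq B(m_K)$, the processes on $G$ and on $D$ agree in $D$ up to time $p^+(r_j)$. By then the first hole has been formed. So the origin freezes on $G$ whenever all the $E_i$ and $\cG_i$ occur.

The event $E_j$ is independent of $\cG(r_j)$, and positively correlated with $\cS(8r_j)$ by FKG. Hence $\PP(\cG_j^c \mid E_j) \leq 2\ve_j$, and the term $i=j$ in \eqref{lower} may be replaced by $2\ve_j/\PP(E_{j-1})$. The sum is again less than $\frac12$, and we get the lower bound $ce^{-CK}$. This completes the proof of Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Further percolation results}

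From now on we work on $\TT$, and $a=96/5$. We use four more known results.
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item As $r \to \infty$, $\pi(\lambda r)/\pi(r) \to \lambda^{-5/48}$, locally uniformly in $\lambda>0$ (\cite{LSW} and \cite[Proposition 4.9]{GPS13}; see also \cite[Section 2.4]{BKN}).

\item If $r \leq R = O(L(p))$, the $\PP_p$-probability that six disjoint monochromatic arms, not all of one color, cross $A(r,R)$ is $O((r/R)^{2+c})$ \cite[Theorems 24 and 27]{No}.

\item If $r \to \infty$ and $r/L(p) \to 0$, then $\PP_p(0 \leadsto \partial B(r)) \sim \pi(r)$, and $\PP_p(rb \leadsto \partial B(r)) \sim \PP_{1/2}(rb \leadsto \partial B(r))$ for each closed square $b \subseteq (-1,1)^2$. This is Kesten's estimate \cite{Ke87, No, We}: the logarithmic derivatives in $p$ are $O(r^2\pi_4(r))$, where $\pi_4$ is the four-arm probability, and $(p-\frac12)r^2\pi_4(r) \to 0$.

\item There is a function $L_*(p) \asymp L(p)$ such that the configuration on $L_*(p)^{-1}\TT$ converges in law as $p \searrow \frac12$ \cite[Corollary 1.7]{GPS18}. Crossings of annuli pass to the limit (see \cite[Section 2.4]{GPS13}, and \cite{Y1, Y2} for the convergence of near-critical clusters and interfaces). Together with \eqref{barrier2}, this gives the form that we use: for each finite family of squares $b$, the joint law of the events $\{L_*(p)b \leadsto \infty\}$ converges. Likewise, $\PP_{1/2}(B(\zeta n) \leadsto \partial B(n))$ converges as $n \to \infty$, for each $\zeta \in (0,1)$.
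\end{enumerate}

The next lemma is a form of Kesten's construction of the incipient infinite cluster \cite{Ke86}. The coupling in its proof is that of Camia \cite{Ca}.

\begin{lemma} \label{lem:mixing}
Let $r \to \infty$, $n/r \to \infty$ and $L(p)/r \to \infty$, with $p>\frac12$. Consider the measures $\PP_p(\,\cdot \mid B(r) \leadsto \infty)$ and $\PP_{1/2}(\,\cdot \mid B(r) \leadsto \partial B(n))$. Let $\cC$ be the set of sites connected to $\infty$ in the first case, and to $\partial B(n)$ in the second. For each finite family of squares $b$, the distance between the two laws of $\{b : rb \cap \cC \neq \emptyset\}$ tends to $0$. The ratio of the two probabilities of $\{0 \in \cC\}$ tends to $1$.
\end{lemma}

\begin{proof}
Fix $R>1$ such that the squares lie in $(-R,R)^2$, and take $R' \gg R$. By (vi), the statement holds if both $\infty$ and $\partial B(n)$ are replaced by $\partial B(R'r)$. We bound the effect of the first replacement; the second is treated in the same way.

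By FKG, the measures conditioned on $B(r) \leadsto \infty$ and on $B(r) \leadsto \partial B(R'r)$ both dominate $\PP_p$, and they still do so given the states of any set of sites. Sample the three configurations in a monotone coupling, from the outside in, until the outermost open circuit $\gamma$ in $A(Rr,R'r)$ of the unconditioned configuration is found. This fails with probability at most $C(R/R')^\alpha$. If it succeeds, $\gamma$ is open in both conditioned configurations. Inside $\gamma$, both have the law $\PP_p(\,\cdot \mid B(r) \leadsto \gamma)$, so we can make the two sets $\cC$ agree there.

If it fails, the configuration in $B(r/2)$ still has law $\PP_p$, so $0 \in \cC$ has conditional probability at most $C\pi(r)$. By \eqref{arm}, its total probability is at least $c\pi(r)$. Letting $R' \to \infty$ proves both claims.
\end{proof}

Take $n=L_*(p)$ and $r=\zeta n$. The lemma shows that $\theta(p)/\pi(n)$ equals $\PP_p(B(r) \leadsto \infty)/\PP_{1/2}(B(r) \leadsto \partial B(n))$, up to a factor which tends to $1$ as $p \searrow \frac12$ and then $\zeta \to 0$. By (vii), $\theta(p)/\pi(L_*(p))$ therefore converges, a fact first proved in \cite{BKN}. By (iv), we can fix a constant multiple $\ell(p)$ of $L_*(p)$ such that
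\begin{equation} \label{ell}
\pi(\ell(p)) \sim v\,\theta(p) \qquad \text{as } p \searrow \tfrac12.
\end{equation}

\subsection{The hole of the origin}

Let $H(p)$ be the component of the origin after $\cC_\infty(p)$ and its neighbors have been removed; it may be empty. Let $\varrho(p) = (|H(p)|/v)^{1/2}$. A \emph{$\delta$-pair} $(Q^-,Q^+)$ consists of two finite unions of grid squares such that the interior of $Q^-$ is connected and contains $0$, and $\area(Q^-) \leq \area(Q^+) \leq (1+\delta)\area(Q^-)$. We identify $rQ^\pm$ with the sites that it contains.

The following lemma is a conditional version of the approximability of holes in \cite[Section 3]{BKN}, and it uses the same six-arm argument.

\begin{lemma} \label{lem:approx}
Given $\Lambda \geq 1$ and $\delta,y_0>0$, there is a finite family of squares with the following property. Let $r$ be large, $L(p) \geq y_0 r$, and $\PP^* = \PP_p(\,\cdot \mid B(\Lambda r) \leadsto \infty)$. Let $\Sigma$ be the set of squares $b$ in the family such that $rb \leadsto \infty$. Then $\Sigma$ determines sets $Q^\pm$ which, with $\PP^*$-probability at least $1-\delta$, form a $\delta$-pair and satisfy $rQ^- \subseteq H(p) \subseteq rQ^+$.
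\end{lemma}

\begin{proof}
Under $\PP^*$, an open circuit in $A(\Lambda r,Rr)$ belongs to $\cC_\infty(p)$. So by FKG and \eqref{arm},
\begin{equation} \label{tight}
\PP^*(H(p) \not\subseteq B(Rr)) \leq C(\Lambda/R)^\alpha, \qquad \PP^*(B(r/R) \leadsto \infty) \leq C(y_0) R^{-\alpha}.
\end{equation}
Fix a large integer $R$, and discard these two events. By \eqref{arm}, $\PP^*(E) \leq C(R)\PP_p(E)$ for every event $E$ determined by $B(3Rr)$.

Take $\eta \ll \zeta \ll 1/R$, with $1/\eta$ an integer. The family consists of the closed squares of the grid $\eta\ZZ^2$ in $[-2R,2R]^2$. Consider the squares in $[-R,R]^2$ which touch no square of $\Sigma$, and let $Q^-$ be the closure of the component of $0$ in the interior of their union. Let $Q^+$ consist of $Q^-$ and the squares in $[-R,R]^2$ within distance $3\zeta$ of $\Sigma$. Then $rQ^- \subseteq H(p)$ and $\area(Q^-) \geq R^{-2}$. By \eqref{arm}, the expected area of $Q^+ \setminus Q^-$ is at most $C(R,y_0)\zeta^\alpha$. For small $\zeta$, we thus have a $\delta$-pair with high probability.

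Suppose that some $x \in H(p)$ lies outside $rQ^+$. The sites adjacent to $H(p)$ from outside are closed and adjacent to $\cC_\infty(p)$. They form a minimal cutset, hence a circuit $\gamma$. Both $0$ and $x$ are at distance at least $2\zeta r$ from $\gamma$. Since $x \notin rQ^-$, the $5\eta r$-neighborhood of $\gamma$ separates them, so it contains a closed curve which separates them. Cut this curve into short arcs, and join their ends to nearest points of $\gamma$. This writes the curve, modulo $2$, as a sum of paths of diameter $O(\eta r)$ with both ends on $\gamma$. By parity, one of these paths contains a crosscut which separates $0$ from $x$ in the interior of $\gamma$.

The two arcs of $\gamma$ between the ends of the crosscut give four disjoint closed arms, from distance $O(\eta r)$ to distance $\zeta r$. Next to each end starts an infinite open path. Up to distance $\zeta r$ these two paths are disjoint, because they are separated by a curve from $0$ to $x$ inside $\gamma$ which meets the crosscut once. By (v) and a union bound, six such arms exist somewhere in $B(Rr)$ with $\PP^*$-probability at most $C(R,\zeta,y_0)\eta^{c}$. We conclude by taking $\eta$ small.
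\end{proof}

\begin{lemma} \label{lem:Z}
As $p \searrow \frac12$, $\varrho(p)/\ell(p)$ converges in law to a random variable $Z \in (0,\infty)$. Its law gives positive mass to every open interval, and $\EE|\log Z|<\infty$. Moreover, $\chi(\omega) = \EE[Z^{\ii\omega}]$ satisfies $|\chi(\omega)| \leq C|\omega|^{-c}$. In particular, $Z$ has no atoms.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:approx} with $r=\ell(p)$ and $\Lambda$ large, so that the conditioning has probability close to $1$. By (vii), the law of $\Sigma$ converges. Letting $\delta \to 0$ and $\Lambda \to \infty$ gives the convergence of $\varrho(p)/\ell(p)$. By \eqref{arm} and \eqref{barrier2}, $\PP(Z<z) \leq Cz^\alpha$ and $\PP(Z>z) \leq Ce^{-cz}$. For $z_1<z_2<z_3$, with probability bounded below there is a closed circuit in $A(z_1r,z_2r)$ and a circuit of $\cC_\infty(p)$ in $A(z_2r,z_3r)$. Hence $\PP(z_1 \leq Z \leq z_3)>0$.

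The decay of $\chi$ comes from the fact that the hole shrinks mainly by large jumps, while its law changes by a continuous dilation. Fix $\omega \geq 1$ and $n=\lfloor\omega\rfloor$. Let $p_0<\ldots<p_n$ tend to $\frac12$ in such a way that $\ell(p_j)/r \to e^{-j/\omega}$, where $r=\ell(p_0)$. This is possible by \eqref{ell}, (iv) and the continuity of $\theta$. Then $\EE[(\varrho(p_j)/r)^{\ii\omega}] \to e^{-\ii j}\chi(\omega)$. With $J_j = \log(\varrho(p_{j-1})/\varrho(p_j)) \geq 0$, it follows that
\begin{equation} \label{fourier}
|1-e^{-\ii}|\, |\chi(\omega)| \leq \limsup \frac1n \sum_{j=1}^n \EE \min(2,\omega J_j).
\end{equation}

Let $\delta,\eta \in (0,1]$. With probability at least $1-C\delta^\alpha$, we have $B(\delta r) \subseteq H(p_n) \subseteq H(p_0) \subseteq B(r/\delta)$. On this event, $J_j \leq C|D_j|/(\delta r)^2$, where the sets $D_j = H(p_{j-1}) \setminus H(p_j)$ are disjoint. Let $U$ be the set of sites of $B(r/\delta)$ within distance $2\eta r$ of $\cC_\infty(p_n)$. Then $\EE|U| \leq C\eta^\alpha (r/\delta)^2$. If $D_j$ contains a site $x \notin U$, then it contains all of $x+B(\eta r)$. This can happen for at most $C(\delta\eta)^{-2}$ indices $j$. The other $D_j$ have total volume at most $|U|$. So \eqref{fourier} gives
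\[
|\chi(\omega)| \leq C\big( \delta^\alpha + (\delta\eta)^{-2}\omega^{-1} + \eta^\alpha\delta^{-4} \big).
\]
Now take $\eta=\omega^{-1/4}$ and $\delta=\omega^{-\alpha/32}$.
\end{proof}

Between the exceptional scales, the relevant holes are much smaller than $\ell(p)$. The next lemma covers both regimes.

\begin{lemma} \label{lem:holes}
The limit $\kappa = \lim_{z \to 0} z^{-5/48}\PP(Z \leq z)$ exists in $(0,\infty)$. Define measures $\nu_y$ by
\[
\nu_y([0,x]) = y^{5/48}\,\PP(yZ \leq x) \quad (0<y<\infty), \qquad \nu_\infty([0,x]) = \kappa x^{5/48}.
\]
Let $r \to \infty$ and $p \leq p'$, with $\theta(p) \sim \theta(p')$ and $\ell(p)/r \to y \in (0,\infty]$. Put $\sigma = v\theta(p)/\pi(r)$. Then the following holds for all $x,\delta>0$.
\begin{enumerate}[(a)]
\item $\sigma^{-1}\PP(\varrho(p) \leq xr) \to \nu_y([0,x])$, and the same is true for $p'$.
\item There is a finite list of $\delta$-pairs such that, for large $r$ and outside an event of probability at most $\delta\sigma$, the inequality $\varrho(p') \leq xr$ implies $rQ^- \subseteq H(p') \subseteq H(p) \subseteq rQ^+$ for a pair in the list.
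\end{enumerate}
\end{lemma}

\begin{proof}
Write $G_p(x) = \sigma^{-1}\PP(\varrho(p) \leq xr)$. For $y<\infty$, we have $\sigma \to y^{-5/48}$, and (a) follows from Lemma \ref{lem:Z}. The limit is $x^{5/48}h(x/y)$, where $h(z) = z^{-5/48}\PP(Z \leq z)$.

Let $y=\infty$. Take $x<x'<\Lambda$, with $\Lambda \geq 1$. The event $\varrho(p) \leq x'r$ implies $B(\Lambda r) \leadsto \infty$, so
\[
G_p(x) = \frac{\pi(r)}{v\,\PP^*(0 \leadsto \infty)}\ \PP^*(\varrho(p) \leq xr).
\]
By \eqref{arm}, (iii) and FKG, both factors are bounded away from $0$ and $\infty$. Let $\tilde p$ be another sequence with $\ell(\tilde p)/r \to \infty$. By Lemma \ref{lem:mixing}, the first factor and the law of $\Sigma$ are asymptotically the same for $p$ and for $\tilde p$. Lemma \ref{lem:approx} then gives $G_p(x) \leq G_{\tilde p}(x')+o(1)$, and the same with $p$ and $\tilde p$ exchanged.

We may let $\ell(\tilde p)/r$ tend to infinity slowly enough that the result for finite $y$ applies. In this way, $G_{\tilde p}(x')/(x')^{5/48}$ can be made to approach any limit point of $h$ at $0$. Doing this for both sequences and letting $x' \searrow x$ shows that $\kappa$ exists in $(0,\infty)$. Doing it for $\tilde p$ only gives (a).

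For (b), note that $\PP_p(B(\Lambda r) \leadsto \infty) \leq C(\Lambda)\sigma$, and likewise for $p'$. So Lemma \ref{lem:approx} applies at each of the two times, with errors that are arbitrarily small multiples of $\sigma$. Since $H(p') \subseteq H(p)$, part (a) gives $\PP(\varrho(p') \leq zr < \varrho(p)) = o(\sigma)$ for every $z$. Use this for $z$ in a fine finite grid, and use (a) to discard small values of $\varrho(p')/r$. Up to such an error, $\varrho(p') \leq xr$ then implies that $\varrho(p)/\varrho(p')$ is as close to $1$ as we wish. We take $Q^-$ from time $p'$ and $Q^+$ from time $p$.
\end{proof}

\subsection{Proof of parts (b) and (c)}

The function $\phi_1$ is bounded and has a single discontinuity. By Lemma \ref{lem:Z}, $Z$ has no atoms and full support, so $\phi_k$ is continuous and positive for $k \geq 2$.

Let $g_k(u) = 2a^{k-1}\phi_k(e^u)$. Then $g_1$ is the density of a shifted exponential variable $U_1$ of rate $2$, and $g_{k+1}(u) = a\,\EE\, g_k(au+\log Z)$. Hence $g_k$ is the probability density of
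\[
U_k = a^{1-k}U_1 - \sum_{j=1}^{k-1} a^{-j}\log Z_j,
\]
where the $Z_j$ are copies of $Z$ and all variables are independent. The identity $\int g_k=1$ proves (b).

As $\EE|\log Z|<\infty$, $U_k$ converges in law. For $k>n$, its characteristic function is bounded in modulus by $\prod_{j \leq n}|\chi(a^{-j}\omega)| \leq C(n)(1+|\omega|)^{-cn}$, by Lemma \ref{lem:Z}. Since $n$ is arbitrary, Fourier inversion shows that $g_k$ converges uniformly to a smooth density $g_\infty$. It satisfies $g_\infty(u) = a\,\EE\, g_\infty(au+\log Z)$, so it is positive everywhere. This proves (c).

\subsection{Proof of part (a)}

Let $\cE(t)$ be the event that $0 \in \cC_\infty(t)$, or that the origin freezes for the process on $H(t)$. As in \cite{BKN}, we first locate the freezing time in a well-approximated domain.

\begin{lemma} \label{lem:time}
Fix $k \geq 1$, $\delta \in (0,1)$ and a $\delta$-pair $(Q^-,Q^+)$. Let $cm_k \leq r \leq m_{k+1}/\log N$ and $w = \psi(r)\log^2 N$. Define $t^\pm$ by
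\[
\theta(t^-) = (1-\delta)N/|rQ^+|, \qquad \theta(t^+) = (1+\delta)N/|rQ^-|,
\]
assuming that these numbers are less than $1$. Outside an event of probability $O((w/r)^2)$, for every $D$ with $rQ^- \subseteq D \subseteq rQ^+$ there is a time $t \in [t^-,t^+]$ such that the origin freezes on $D$ if and only if $\cE(t)$ occurs.
\end{lemma}

\begin{proof}
By \eqref{psi}, $w \leq Cm_k/\log^2 N$, so $w/r \to 0$. Also $L(t^\pm) \asymp w/\log^2 N$. By \eqref{barrier2} and FKG, $\PP_{t^\pm}(0 \leadsto \partial B(w)) \sim \theta(t^\pm)$. So \eqref{barrier2}, \eqref{net} and Lemma \ref{lem:volume} show that the following holds with probability $1-O((w/r)^2)$:
\begin{enumerate}[(1)]
\item $rQ^-$ has a $(t^-,w)$-net which is contained in $\cC_\infty(t^-)$;
\item every $t^+$-open connected subset of $rQ^+$ of diameter at most $2w$ has fewer than $N$ sites;
\item $V_w(rQ^+)<N$ in the $t^-$-open configuration, and $V_w((rQ^-)^w) \geq N$ in the $t^+$-open one.
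\end{enumerate}
By (2) and (3), nothing in $D$ is frozen at time $t^-$, so the net is open at that time. As in the proof of Lemma \ref{lem:good}(b), it freezes at some time $t \leq t^+$. Let $\gamma$ be its circuit in $A(w/4,w/2)$. By (D1), no site inside $\gamma$ is blocked up to time $t$. The frozen cluster therefore agrees with $\cC_\infty(t)$ inside $\gamma$, and we conclude by (D2).
\end{proof}

Put $\Phi_k(\lambda) = \lambda^2\phi_k(\lambda)$ for finite $\lambda$. Put $\Phi_1(\infty) = \lambda_0^2$, and $\Phi_k(\infty) = \int \phi_{k-1}\, d\nu_\infty$ for $k \geq 2$. By the recursion for $\phi_k$,
\begin{equation} \label{Phi}
\Phi_k(\lambda) = \int \phi_{k-1}\, d\nu_{\lambda^a} \qquad (k \geq 2,\ 0<\lambda \leq \infty).
\end{equation}

\begin{proposition} \label{prop:limit}
Fix $k \geq 1$. Let $m \leq m_{k+1}/\log N$ satisfy $m/m_k \to \lambda \in (0,\infty]$, with $\lambda>\lambda_0$ if $k=1$. Let $p \leq p'$ satisfy $\theta(p) \sim \theta(p') \sim N/(vm^2)$. Then $0<\Phi_k(\lambda)<\infty$, and each of the events
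\[
\cE_\cap = \bigcap_{t \in [p,p']} \cE(t), \qquad \cE_\cup = \bigcup_{t \in [p,p']} \cE(t)
\]
has probability $(\Phi_k(\lambda)+o(1))(m_k/m)^2$.
\end{proposition}

\begin{proof}
We use induction on $k$. If $k=1$, then $L(p) \leq Cm_1/\log^4 N$, so by \eqref{barrier2} the event $|H(p)| \geq N$ has probability smaller than any power of $1/N$. Outside this event, $\cE(t)$ means $0 \in \cC_\infty(t)$. The claim follows, since $N/(vm^2) = \lambda_0^2(m_1/m)^2$.

Let $k \geq 2$ and $r=m_{k-1}$. In the notation of Lemma \ref{lem:holes}, $\sigma \sim (m_k/m)^2 \geq \Delta_k^{-2}$, and $y=\lambda^a$ by \eqref{ell} and (iv).

\medskip
\emph{Step 1: large holes do not contribute.} We show that
\begin{equation} \label{tail}
\lim_{x \to \infty} \limsup_{N \to \infty}\ \sigma^{-1}\PP(\cE_\cup,\ \varrho(p')>xr) = 0.
\end{equation}
For $\lambda<\infty$, this follows from Lemma \ref{lem:Z}. For $\lambda=\infty$, we use the notation of Section \ref{sec:upper}. By \eqref{sN} and \eqref{Y}, $\PP(Y)=o(\sigma)$. We have $p \geq p^-(m)$ because $M>v$, so $H(p) \subseteq B(R_k)$ outside $Y$. Let $\cA'_\mu$ be the event that $\cC_\infty(p')$ meets $B(2\mu r)$; it has probability at most $C\mu^{1/2}\sigma$. Outside $Y \cup \cA'_\mu$, we have $B(\mu r) \subseteq H(t) \subseteq B(R_k)$ for all $t \in [p,p']$. Lemma \ref{lem:descent} with $j=k-1$ then shows that $\cE_\cup$ implies $X_\mu$. Summing as in \eqref{sum}, and using \eqref{AX} and $\bar\mu^{-3/2} \leq C\Delta_k^{-3}$, we get for each fixed $\mu_0$
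\[
\PP(\cE_\cup \setminus \cA'_{\mu_0}) \leq \PP(Y) + \sum_{\mu>\mu_0} \PP(\cA'_\mu)\PP(X_{\mu/2}) + \PP(X_{\bar\mu}) \leq C\sigma/\mu_0 + o(\sigma).
\]
By \eqref{tight}, $\PP(\cA'_{\mu_0},\ \varrho(p')>xr) \leq C(\mu_0)x^{-\alpha}\sigma$. This proves \eqref{tail}. It also shows that $\PP(\cE_\cup)=O(\sigma)$.

\medskip
\emph{Step 2: holes of radius at most $xr$.} Fix $x$ and $\delta$, and take the list from Lemma \ref{lem:holes}(b). For a pair $Q=(Q^-,Q^+)$ in the list, let $\Omega_Q$ be the event that it is the first one with $rQ^- \subseteq H(p') \subseteq H(p) \subseteq rQ^+$. Choose $\zeta>0$ such that every $Q^-$ contains $[-2\zeta,2\zeta]^2$. A hole which contains $B(2\zeta r)$ is unchanged if the variables in $B(\zeta r)$ are changed. So $\Omega_Q$ is independent of those variables.

Let $z = \area(Q^-)^{1/2}/2$. On $\Omega_Q$, we have $\varrho(p')/r = (1+O(\delta))z$. Since $\nu_y$ has no atoms, Lemma \ref{lem:holes}(a) lets us discard the $z$ in small fixed neighborhoods of $0$ and $\lambda_0$. If $k=2$ and $z<\lambda_0$, then $|H(p)|<N$ on $\Omega_Q$ and $\cE_\cup$ fails, in agreement with $\phi_1(z)=0$.

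In the other cases, apply Lemma \ref{lem:time}, with $k-1$ in place of $k$, to the domains $H(t)$. Its error is $O(\Delta_{k-2}^{-2}\log^4 N)=o(\sigma)$. Up to this error, on $\Omega_Q$,
\[
\bigcap_{u \in [t^-,t^+]} \cE(u) \ \subseteq\ \cE_\cap \ \subseteq\ \cE_\cup \ \subseteq \bigcup_{u \in [t^-,t^+]} \cE(u).
\]
In the two outer events, replace $\cC_\infty(u)$ by the set of sites which are $u$-connected to $\partial B(\zeta r)$. By \eqref{barrier2}, this changes them with probability at most $C\exp(-c\zeta\Delta_{k-2})=o(\sigma)$, and it makes them independent of $\Omega_Q$. Now $\theta(t^\pm) = (1+O(\delta))N/(v(zr)^2)$. By the induction hypothesis, the probabilities of both outer events approach $\phi_{k-1}(z)$ as $N \to \infty$ and then $\delta \to 0$. The convergence is uniform over the remaining $z$, because the hypothesis holds along arbitrary sequences and $\phi_{k-1}$ is continuous there.

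Summing over $Q$ and using Lemma \ref{lem:holes}(a), we find that
\[
\sigma^{-1}\PP(\cE_\cap,\ \varrho(p') \leq xr) \quad \text{and} \quad \sigma^{-1}\PP(\cE_\cup,\ \varrho(p') \leq xr)
\]
both tend to $\int_{[0,x]}\phi_{k-1}\,d\nu_y$. Let $x \to \infty$, and use \eqref{tail} and \eqref{Phi}. The limit is positive because $\nu_y$ has full support, and finite because $\PP(\cE_\cup)=O(\sigma)$.
\end{proof}

To finish, let $m$ be as in Proposition \ref{prop:limit}. Apply Lemma \ref{lem:time} with $r=m$ and $Q^\pm=[-1,1]^2$, letting $\delta \to 0$ slowly. Its error is $o((m_k/m)^2)$, because $w=o(m_k)$. Hence
\[
(m/m_k)^2 F_N(m) \longrightarrow \Phi_k(\lambda).
\]
If we let $m/m_k$ tend to infinity slowly, this shows that $\Phi_k(\lambda) \to \Phi_k(\infty) =: \kappa_k$ as $\lambda \to \infty$. Every sequence $m(N)$ in the range of Theorem \ref{thm2}(a) has a subsequence along which $m/m_k$ converges in $(0,\infty]$. Along it, $F_N(m)/\phi_k(m/m_k) \to 1$. This gives the uniform statement, and completes the proof of Theorem \ref{thm2}. \qed

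\end{document}
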